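\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cr}{Cr}

\title{A short proof that the SYK Model converges to the $q$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Pluma and Speicher that independent SYK models converge in distribution to a $q$-Gaussian family. Permutation symmetry allows the crossings of a pairing to be removed one at a time, and a three-term recurrence evaluates a single crossing. The same two estimates cover all interaction lengths up to $n/2$, and they give a uniform error of order $n^{-1/2}$ for every mixed moment.
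\end{abstract}

\section{Introduction}

The SYK model of Sachdev and Ye \cite{SY} and Kitaev \cite{Kit} is a random Hamiltonian in which $n$ Majorana fermions interact in groups of $d$. When $d^2/n\to\lambda\in[0,\infty]$, its eigenvalue distribution tends to a $q$-Gaussian law with $q=\pm e^{-2\lambda}$. Feng, Tian and Wei \cite{FTW} proved this, following work of Erd\H{o}s and Schr\"oder \cite{ES} on quantum spin glasses. Pluma and Speicher \cite[Theorem 3.1]{PS} showed that independent copies of the model converge jointly to the $q$-Gaussian variables of \cite{BS}, and they deduced that Brownian couplings lead to the $q$-Brownian motion.

The difficulty lies in one step. Each pairing contributes to a moment the expectation of a product of dependent signs, one for each crossing, and this expectation has to factorize in the limit. In \cite{PS} that step is quoted from \cite{ES,FTW}. For finite $\lambda$ it is proved there through a joint Poisson limit for the intersection sizes of random sets. For $\lambda=\infty$, \cite[Lemma 5]{FTW} uses a separate and longer argument: one conditions on all but two of the sets, estimates an alternating hypergeometric sum, and then controls the random parameters in that estimate. Liu and Shen \cite{LS} extend the theorem to models of different interaction lengths, under the restriction $d/n\to0$.

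We prove the factorization without distinguishing regimes. The matrix of commutation signs is invariant under the symmetric group $S_n$. After centering and normalizing, its non-zero eigenvalues must therefore have multiplicity at least $n/2$, while the squares of all eigenvalues add up to at most one. So every eigenvalue is small, and each crossing can be replaced by its mean. A recurrence shows that this mean is close to $(2d/n-1)^d$, and the parameter $\lambda$ enters only in the limit of this number. Apart from textbook facts, we quote only the moment formula for $q$-Gaussian variables, which identifies the limit.

The closest earlier idea is due to Basu, Kothari and Midha \cite{BKM}. They study the same sign matrix, using the explicit eigenvalues of the Johnson scheme, to bound the norm of the model for even $d<\sqrt n/4$. Basu and Midha \cite{BM} build on this and point out that a sign matrix of approximately rank one gives rise to a $q$-deformed oscillator. The replacement of each crossing by its mean at finite $n$ appears as an approximation in \cite{GV}, and independent random signs were used to produce $q$-Gaussians in \cite{Sp}. Our tools are also known. Playing multiplicities against a trace is the device of Sarnak and Xue \cite{SX} and Gowers \cite{Gow}; see \cite{Gill} for group actions. Removing edges one by one is the usual proof of the counting lemma for quasirandom graphs \cite{CGW,LSz}. The recurrence is the classical one for Krawtchouk polynomials \cite{MS}. Our contribution is to combine these into a proof that needs no eigenvalue formulas, no Poisson approximation and no concentration estimates.

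\section{Preliminaries}

\subsection{Set partitions}

Let $\pP(k)$ be the set of partitions of $[k]=\{1,\dots,k\}$, and let $\pP_2(k)$ consist of the \emph{pairings}, whose blocks all have two elements. We write $\pi\leq\sigma$ if $\pi$ refines $\sigma$. For a function $\alpha$ on $[k]$, the partition into level sets is $\ker\alpha$. If $\pi\leq\ker\alpha$, then $\alpha(V)$ denotes the value of $\alpha$ on the block $V\in\pi$.

Two blocks of a pairing \emph{cross} if exactly one point of the second lies between the two points of the first. Let $\Cr(\pi)$ be the set of unordered pairs of crossing blocks of $\pi$, and put $cr(\pi)=|\Cr(\pi)|$. We use the convention $0^0=1$.

\subsection{The SYK model}

Let $n\geq6$ be even, and let $\psi_1,\dots,\psi_n$ be Hermitian matrices with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. The normalized trace is denoted by $\tr$. Fix an interaction length $1\leq d\leq n/2$; it is called $q_n$ in \cite{PS}. Let $I_n$ be the set of $d$-element subsets of $[n]$, and put $N=|I_n|\geq n$. For $R=\{i_1<\dots<i_d\}\in I_n$ set
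$$\Psi_R=i^{\lfloor d/2\rfloor}\psi_{i_1}\cdots\psi_{i_d}.$$
These matrices are unitary, and for all $R,Q\in I_n$, equal or not,
\begin{equation}\label{eq:relations}
\Psi_R^2=1,\qquad \Psi_R\Psi_Q=\chi(R,Q)\,\Psi_Q\Psi_R,\qquad \chi(R,Q):=(-1)^{d+|R\cap Q|}.
\end{equation}
Indeed, reversing $d$ distinct factors gives the sign $(-1)^{d(d-1)/2}=(-1)^{\lfloor d/2\rfloor}$, which cancels the square of the prefactor. Moving $\Psi_R$ past $\Psi_Q$ takes $d^2$ exchanges, and all but $|R\cap Q|$ of them change the sign.

We consider the $p$ independent SYK models
\begin{equation}\label{eq:model}
H_r=N^{-1/2}\sum_{R\in I_n}J^{(r)}_R\,\Psi_R\qquad(r\in[p]).
\end{equation}
The couplings $J_R^{(r)}$ are independent real random variables with mean $0$ and variance $1$. They need not be identically distributed, but for each $k$ we assume $\E|J_R^{(r)}|^k\leq m_k$ with $m_k$ independent of $n$, $r$ and $R$. For $\ee:[k]\to[p]$ and $\alpha:[k]\to I_n$ we abbreviate
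$$H_\ee=H_{\ee(1)}\cdots H_{\ee(k)},\qquad \Psi_\alpha=\Psi_{\alpha(1)}\cdots\Psi_{\alpha(k)},\qquad J^\ee_\alpha=\prod_{j=1}^kJ^{(\ee(j))}_{\alpha(j)}.$$

\subsection{$q$-Gaussian variables and $q$-Brownian motion}

For $q\in[-1,1]$, Bo\.zejko and Speicher \cite{BS} constructed operators $s_q(f)$, indexed by the vectors of a real Hilbert space, and a state $\tau$ such that
\begin{equation}\label{eq:wick}
\tau\bigl(s_q(f_1)\cdots s_q(f_k)\bigr)=\sum_{\pi\in\pP_2(k)}q^{cr(\pi)}\prod_{\{u,v\}\in\pi}\langle f_u,f_v\rangle .
\end{equation}
These are the \emph{$q$-Gaussian variables}. The \emph{$q$-Brownian motion} is $S_q(t)=s_q(1_{[0,t]})$, where the Hilbert space is $L^2([0,\infty))$.

\section{Expectations for the multivariate and the dynamical model}

The following is \cite[Theorem 3.1]{PS}, with an error bound added.

\begin{theorem}\label{thm:main}
Let $1\leq d=d_n\leq n/2$ have constant parity, and suppose that $d^2/n\to\lambda\in[0,\infty]$. Put $q=e^{-2\lambda}$ if $d$ is even and $q=-e^{-2\lambda}$ if $d$ is odd. Let $h_1,\dots,h_p$ be orthonormal. Then the models \eqref{eq:model} satisfy, for every $k$ and every $\ee:[k]\to[p]$,
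\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\E[\tr(H_\ee)]=\sum_{\substack{\pi\in\pP_2(k)\\ \pi\leq\ker\ee}}q^{cr(\pi)}=\tau\bigl(s_q(h_{\ee(1)})\cdots s_q(h_{\ee(k)})\bigr).
\end{equation}
More precisely, for all even $n\geq6$ and all $1\leq d\leq n/2$,
\begin{equation}\label{eq:rate}
\Bigl|\E[\tr(H_\ee)]-\sum_{\substack{\pi\in\pP_2(k)\\ \pi\leq\ker\ee}}\hat q^{\,cr(\pi)}\Bigr|\leq\frac{C}{\sqrt n},\qquad \hat q:=\Bigl(\frac{2d}n-1\Bigr)^d,
\end{equation}
where $C$ depends only on $k$ and $m_k$.
\end{theorem}

\begin{corollary}\label{cor:process}
Let $H(t)=N^{-1/2}\sum_{R\in I_n}J_R(t)\Psi_R$, where the $J_R$ are independent standard Brownian motions. With $d$ and $q$ as in Theorem \ref{thm:main}, we have for all $t_1,\dots,t_k\geq0$
$$\lim_{n\to\infty}\E[\tr(H(t_1)\cdots H(t_k))]=\tau\bigl(S_q(t_1)\cdots S_q(t_k)\bigr).$$
\end{corollary}

We need three lemmas, which are proved in Section \ref{sec:lemmas}. The first is the standard rule that each crossing produces a commutation sign.

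\begin{lemma}\label{lem:sign}
If $\pi\in\pP_2(k)$ and $\alpha:[k]\to I_n$ satisfy $\pi\leq\ker\alpha$, then
$$\Psi_\alpha=\prod_{\{V,W\}\in\Cr(\pi)}\chi(\alpha(V),\alpha(W))\cdot 1.$$
\end{lemma}

In the other two lemmas, $R$ and $Q$ are independent and uniform in $I_n$, and
$$\rho:=\E[\chi(R,Q)].$$

\begin{lemma}\label{lem:decouple}
For all functions $f,g:I_n\to[-1,1]$ we have
$$\bigl|\E[(\chi(R,Q)-\rho)f(R)g(Q)]\bigr|\leq\sqrt{2/n}.$$
\end{lemma}

\begin{lemma}\label{lem:mean}
We have $|\rho-\hat q|\leq\sqrt{8/n}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the usual reduction to pairings. For $\pi\in\pP_2(k)$ put
$$S(\pi,n)=N^{-k/2}\sum_{\substack{\alpha:[k]\to I_n\\ \ker\alpha\geq\pi}}\tr(\Psi_\alpha).$$
Let $w(\alpha)$ be the number of pairings that refine both $\ker\alpha$ and $\ker\ee$. Expanding the product $H_\ee$ gives
\begin{equation}\label{eq:expand}
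\E[\tr(H_\ee)]-\sum_{\substack{\pi\in\pP_2(k)\\ \pi\leq\ker\ee}}S(\pi,n)=N^{-k/2}\sum_{\alpha:[k]\to I_n}\bigl(\E[J_\alpha^\ee]-w(\alpha)\bigr)\tr(\Psi_\alpha).
\end{equation}
If $\ker\alpha$ has a singleton, then $\E[J_\alpha^\ee]=w(\alpha)=0$. If $\ker\alpha$ is a pairing, then both numbers are $1$ when $\ker\alpha\leq\ker\ee$, and both are $0$ otherwise. Every other $\alpha$ takes at most $(k-1)/2$ values, so there are at most $|\pP(k)|N^{(k-1)/2}$ of them. By H\"older's inequality and $|\tr(\Psi_\alpha)|\leq1$, each of their terms has modulus at most $m_k+|\pP_2(k)|$. As $N\geq n$, the right side of \eqref{eq:expand} is $O(n^{-1/2})$. This settles \eqref{eq:rate} for odd $k$, where there are no pairings.

Now fix $\pi\in\pP_2(k)$, and let $(R_V)_{V\in\pi}$ be independent and uniform in $I_n$. For $G\subseteq\Cr(\pi)$ put
$$t(G)=\E\prod_{\{V,W\}\in G}\chi(R_V,R_W).$$
Then $t(\emptyset)=1$, and $t(\Cr(\pi))=S(\pi,n)$ by Lemma \ref{lem:sign}. Let $G'$ arise from $G$ by deleting one crossing $\{V,W\}$, and condition on all $R_U$ with $U\neq V,W$. No factor of the product over $G'$ involves both $R_V$ and $R_W$. Hence this product has the form $f(R_V)g(R_W)$ with $|f|=|g|=1$, and Lemma \ref{lem:decouple} yields $|t(G)-\rho\,t(G')|\leq\sqrt{2/n}$. By Lemma \ref{lem:mean} and $|t(G')|\leq1$,
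$$|t(G)-\hat q\,t(G')|\leq\sqrt{2/n}+\sqrt{8/n}\leq 5/\sqrt n.$$
Since $|\hat q|\leq1$, deleting all crossings in turn gives
\begin{equation}\label{eq:pairing}
\bigl|S(\pi,n)-\hat q^{\,cr(\pi)}\bigr|\leq 5\,cr(\pi)/\sqrt n .
\end{equation}
Together with \eqref{eq:expand}, this proves \eqref{eq:rate}.

Finally, $(1-2d/n)^d\to e^{-2\lambda}$. For finite $\lambda$ this follows by taking logarithms, since $d/n\to0$. For $\lambda=\infty$ it follows from $0\leq(1-2d/n)^d\leq e^{-2d^2/n}$. Thus $\hat q\to q$, which gives the first equality in \eqref{eq:limit}. The second is \eqref{eq:wick}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:process}]
The classical Wick formula for the Gaussian variables $J_R(t)$ gives
$$\E[\tr(H(t_1)\cdots H(t_k))]=\sum_{\pi\in\pP_2(k)}S(\pi,n)\prod_{\{u,v\}\in\pi}\min(t_u,t_v).$$
Now use \eqref{eq:pairing}, $\hat q\to q$ and \eqref{eq:wick}.
\end{proof}

\section{Proof of the lemmas}\label{sec:lemmas}

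\begin{proof}[Proof of Lemma \ref{lem:sign}]
Choose a block $V=\{u<v\}$ with $v-u$ minimal. No block lies entirely between $u$ and $v$, so the points between them correspond bijectively to the blocks $W$ that cross $V$. Move the factor in position $u$ to the right until it meets the factor in position $v$. By \eqref{eq:relations}, this produces one sign $\chi(\alpha(V),\alpha(W))$ for each such $W$, and the two factors then cancel. Remove $V$ and use induction on the number of blocks.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decouple}]
Consider the real symmetric matrix
$$M=\frac1N\bigl(\chi(R,Q)-\rho\bigr)_{R,Q\in I_n}.$$
It commutes with the action of $S_n$ on $\mathbb{R}^{I_n}$, because permutations preserve $|R\cap Q|$. As $S_n$ is transitive on $I_n$, all rows of $M$ have the same sum, and this sum is $0$ by the definition of $\rho$. So $M$ annihilates the constant vectors.

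Let $\mu\neq0$ be an eigenvalue of $M$. Its eigenspace $F$ is invariant under $S_n$ and contains no non-zero constant vector. The alternating group $A_n$ is also transitive on $I_n$, so it does not act trivially on $F$. For $n\geq5$ every non-trivial normal subgroup of $S_n$ contains $A_n$. Hence $S_n$ acts faithfully on $F$.

The transpositions $(1\,2),(3\,4),\dots,(n-1\ n)$ therefore generate a group of $2^{n/2}$ distinct commuting operators on $F$, each with square $1$. In a common eigenbasis they are diagonal matrices with entries $\pm1$. There are only $2^{\dim F}$ such matrices, so $\dim F\geq n/2$. Consequently
$$\frac n2\,\mu^2\leq\Tr(M^2)=\E[(\chi(R,Q)-\rho)^2]=1-\rho^2\leq1,$$
and thus $\|M\|\leq\sqrt{2/n}$. The expectation in the lemma equals $N^{-1}\langle f,Mg\rangle$, and $f$ and $g$ have Euclidean norm at most $\sqrt N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
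Put $a=1-2d/n\in[0,1)$. Let $\xi_j=-1$ if $j\in R$ and $\xi_j=1$ otherwise, and set $u_s=\E[\xi_1\cdots\xi_s]$. By symmetry we may fix $Q=[d]$ in the definition of $\rho$, so $\rho=(-1)^du_d$. Since $\hat q=(-1)^da^d$, we have to bound $\delta_d$, where $\delta_s:=u_s-a^s$.

We have $\xi_1+\dots+\xi_n=na$, and in particular $\delta_0=\delta_1=0$. For $1\leq s<d$, multiply this identity by $\xi_1\cdots\xi_s$ and take expectations. The $\xi_j$ are exchangeable and $\xi_j^2=1$, so $s\,u_{s-1}+(n-s)u_{s+1}=na\,u_s$. Equivalently,
$$(n-s)\,\delta_{s+1}=na\,\delta_s-s\,\delta_{s-1}-s\,(a^{s-1}-a^{s+1}).$$
Because $s<d\leq n/2$, we have $na+s\leq n-s$ and $n-s\geq n/2$. Hence
$$|\delta_{s+1}|\leq\max\bigl(|\delta_s|,|\delta_{s-1}|\bigr)+\frac{2s}n\,(a^{s-1}-a^{s+1}).$$
By induction, and then by collecting equal powers of $a$,
$$|\delta_d|\leq\frac2n\sum_{s=1}^{d-1}s\,(a^{s-1}-a^{s+1})\leq\frac4n\sum_{j=0}^{d-1}a^j.$$
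The last sum is at most $d$, and it is also at most $1/(1-a)=n/(2d)$. So it is at most their geometric mean $\sqrt{n/2}$, and $|\delta_d|\leq\sqrt{8/n}$.
\end{proof}

\section{On the scope of the symmetry argument}

The proof of Lemma \ref{lem:decouple} applies equally to $\varphi(|R\cap Q|)$ in place of $\chi(R,Q)$, for any function $\varphi$ with values in $[-1,1]$, since the variance is still at most one. Let $G$ be the edge set of a finite simple graph whose vertices carry independent uniform sets $R_V\in I_n$, and attach such a function $\varphi_{VW}$ to each edge. Deleting edges as before gives
$$\Bigl|\E\prod_{\{V,W\}\in G}\varphi_{VW}(|R_V\cap R_W|)-\prod_{\{V,W\}\in G}\E\,\varphi_{VW}(|R_V\cap R_W|)\Bigr|\leq|G|\sqrt{2/n}.$$
For finite $\lambda$, indicator functions show that the joint Poisson limit used in \cite{ES,FTW} follows from the Poisson limit for a single intersection. The inequality itself holds for every $d\leq n/2$, which is why $\lambda=\infty$ required no argument of its own.

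The estimate \eqref{eq:rate} is meant for moments of fixed order, and it does not locate the spectral edge studied in \cite{BKM}. We have also not treated the separate theorem on fluctuations, \cite[Theorem 4.1]{PS}.

\end{document}
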